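\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OO}{\mathcal O}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}
\title[Alternative Clifford algebras]{Alternative Clifford algebras:\\ an elementary proof of the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chapman proved that, in characteristic different from two, the alternative Clifford algebra of a nondegenerate form of dimension $n\ge4$ is the product of the ordinary Clifford algebra and a second factor. This factor is zero for $n\ge8$, and for $n\le7$ it is an octonion algebra with smooth center. His proof rests on the coordinatization of alternative algebras containing $2\times2$ matrices. We prove the whole theorem directly from the Moufang identity. The product decomposition follows because a commutator of two nuclear elements kills the associator ideal but is invertible modulo that ideal. The second factor is locally a Cayley--Dickson double. Over an algebraic closure, the spectrum of its center is covered by three copies of the product of a twice punctured line with the variety of orthonormal $(n-3)$-frames in four-space.
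\end{abstract}
\maketitle

\section{Introduction and main result}\label{sec:introduction}

The relations $v^2=q(v)$ attached to a quadratic form $q$ can be imposed on a free alternative algebra as well as on a free associative one. The result is the alternative Clifford algebra $A(q)$. It maps onto the ordinary Clifford algebra $C(q)$, and in small dimensions it also maps to octonion algebras. Its structure theorem says that from dimension four onwards these two kinds of images separate completely. Our purpose is to give a short and self-contained proof of that theorem.

The algebra was introduced by Musgrave; see the account in \cite{CV}, where Chapman and Vishne settled the ternary case. For larger forms, the dimensions of the center of the octonionic quotient were announced in \cite{Vishne}. The structure theorem is due to Chapman \cite[Theorem~1.1]{Chapman}. He splits a quaternion subalgebra by a field extension, applies the coordinatization theorem of L\'opez Sol\'is and Shestakov \cite{LS}, and descends. He then presents the center by Pl\"ucker relations and studies it through an $\mathrm{SL}_2$-torsor.

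The proof below has three steps. First, two lemmas on the nucleus give the decomposition over the ground field in a few lines. Second, the doubling formulas familiar from Hurwitz's theorem identify the complementary factor after one central element is inverted. Third, expanding the generators in the resulting basis describes the localized center explicitly. That single description gives finite generation, smoothness, the dimension, the components, and the vanishing for $n\ge8$. No coordinatization theorem, theory of bimodules, Pl\"ucker presentation or torsor is needed.

Throughout, $F$ is a field of characteristic different from two, and algebras and homomorphisms are unital. We write $q=\langle a_1,\dots,a_n\rangle$ with $a_r\in F^\times$. Then $A(q)$ is the universal alternative algebra with generators $x_1,\dots,x_n$ and relations
\begin{equation}\label{eq:clifford}
 x_r^2=a_r,\qquad x_rx_{r'}=-x_{r'}x_r\quad(r\ne r').
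\end{equation}
Its largest associative quotient is $\pi:A(q)\to C(q)$. By an octonion algebra over a commutative ring we mean an algebra that is locally free of rank eight and carries a nonsingular multiplicative quadratic form.

\begin{theorem}[Chapman]\label{thm:main}
Suppose that $n\ge4$.
\begin{enumerate}
\item For a suitable central idempotent $e$ of $A(q)$, the map $\pi:eA(q)\to C(q)$ is an isomorphism. Thus $A(q)\simeq C(q)\times\OO_q$, where $\OO_q=(1-e)A(q)$.
\item For $n\le7$, the factor $\OO_q$ is nonzero and is an octonion algebra over its center $R_q$. The $F$-algebra $R_q$ is finitely generated and smooth, of pure dimension
\[
 7n-\frac{n(n+1)}2-14.
\]
The scheme $\Spec R_q$ is geometrically integral when $n\le6$. When $n=7$, it has exactly two geometric connected components.
\item For $n\ge8$, we have $\OO_q=0$ and $A(q)\simeq C(q)$.
\item The algebra $A(q)$ is semiprime and has reduced center.
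\end{enumerate}
\end{theorem}

From the theory of alternative algebras we assume only Artin's theorem, the Moufang identity, and the Cayley--Dickson construction. We also use the semisimplicity of $C(q)$ \cite[Chapter~V]{Lam} and basic commutative algebra. The further results of \cite{Chapman}, such as those in characteristic two, are not treated here.

Section~\ref{sec:nucleus} contains the two lemmas on the nucleus. The three steps occupy Sections~\ref{sec:decomposition}, \ref{sec:octonion} and~\ref{sec:geometry}. Section~\ref{sec:comparison} records which ideas come from earlier work.

\section{The nucleus of an alternative algebra}\label{sec:nucleus}

Write $(a,b,c)=(ab)c-a(bc)$, $[a,b]=ab-ba$ and $a\circ b=ab+ba$. In an alternative algebra the associator is alternating, so that
\begin{equation}\label{eq:linearized}
 a(bc)+b(ac)=(a\circ b)c,\qquad (ca)b+(cb)a=c(a\circ b).
\end{equation}
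Any two elements generate an associative subalgebra (Artin's theorem), and the Moufang identity $(xa)(bx)=x(ab)x$ holds \cite[Chapter~2]{ZSSS}. Every algebra satisfies
\begin{equation}\label{eq:teichmuller}
 (ab,c,d)-(a,bc,d)+(a,b,cd)=a(b,c,d)+(a,b,c)d.
\end{equation}
We shall use the standard consequences
\begin{equation}\label{eq:moufang}
\begin{gathered}
 (x,xa,b)=(x,a,b)x,\qquad (x,ax,b)=x(x,a,b),\\
 (x^2,a,b)=x\circ(x,a,b).
\end{gathered}
\end{equation}
The first two come from expanding $(xa,b,x)$ and $(x,b,ax)$ by the Moufang identity. The third is then \eqref{eq:teichmuller} with its first two arguments equal.

An element $\nu$ of an alternative algebra $A$ is \emph{nuclear} if $(\nu,A,A)=0$. The nuclear elements form the nucleus $N$, and the center consists of the nuclear elements that commute with everything. The elements commuting with a given nuclear element form a subalgebra.

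\begin{lemma}\label{lem:centralizer}
Let $i,j$ be anticommuting elements of an alternative algebra $A$, with squares in $F^\times$. Every element $c$ that commutes with $i$ and $j$ is nuclear.
\end{lemma}

\begin{proof}
Suppose that $h^2\in F^\times$ and $hc=ch$. By \eqref{eq:moufang}, the element $(h,c,b)$ both commutes and anticommutes with $h$, so it is zero for every $b$. This applies to $h=i,j$. In particular $(i,j,c)=0$, so $c$ commutes with $k=ij$. Since $k^2=-i^2j^2$, it also applies to $h=k$.

Fix $b\in A$ and put $\partial(a)=(b,a,c)$. Linearize the identities $(x,xa,c)=(x,a,c)x$ and $(x,ax,c)=x(x,a,c)$ at $x=b+h$, where $h\in\{i,j,k\}$. Associators having both $h$ and $c$ as arguments vanish, and what remains is
\[
 \partial(ha)=\partial(a)h,\qquad \partial(ah)=h\,\partial(a).
\]
Now apply $\partial$ to the relation $ka-i(ja)+(ia)j-i(aj)=(i,j,a)+(i,a,j)=0$. With $g=\partial(a)$, we obtain
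\[
 0=gk-(gj)i+j(gi)-(jg)i=2gk-(g,j,i)-(j,g,i)=2gk.
\]
Hence $(b,a,c)=g=0$.
\end{proof}

Let $D$ be the ideal of $A$ generated by the associators, and put
\[
 U=\{u\in N: uA\subseteq N\}.
\]

\begin{lemma}\label{lem:nucleus}
In any alternative algebra, nuclear elements commute with associators. The set $U$ is an ideal containing $[N,N]$, and $UD=DU=0$.
\end{lemma}

\begin{proof}
Placing $\nu\in N$ in the first, second and fourth positions of \eqref{eq:teichmuller} gives
\[
 (\nu a,b,c)=\nu(a,b,c),\quad (a\nu,b,c)=(a,\nu b,c),\quad (b,c,a\nu)=(b,c,a)\nu.
\]
As the associator is alternating, these combine to
\begin{equation}\label{eq:nuclear}
 \nu(a,b,c)=(\nu a,b,c)=(a\nu,b,c)=(a,b,c)\nu.
\end{equation}
This proves the first assertion and shows that $N$ is a subalgebra. It also shows that, for $u\in N$, each of the conditions $uA\subseteq N$ and $Au\subseteq N$ is equivalent to $u$ annihilating all associators.

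Let $u\in U$ and $a,b\in A$. Then $(ua)b=u(ab)\in N$, so $ua\in U$. Consequently $(au)b=a(ub)\in N$, so $au\in U$. Thus $U$ is an ideal. Because it lies in $N$, its two-sided annihilator is also an ideal. This annihilator contains the associators, hence contains $D$.

Finally, let $\nu,\nu'\in N$. By \eqref{eq:nuclear}, $\nu'(a,b,c)$ is an associator, so
\[
 \nu\nu'(a,b,c)=\nu'(a,b,c)\nu=\nu'\nu(a,b,c).
\]
Therefore $[\nu,\nu']\in U$.
\end{proof}

\section{Splitting off the ordinary Clifford algebra}\label{sec:decomposition}

From now on $A=A(q)$ and $n\ge4$, so $D=\ker\pi$. Put
\[
 i=x_1,\qquad j=x_2,\qquad k=ij,\qquad \kappa=k^2=-a_1a_2,
\]
and let $V'$ be the span of $x_3,\dots,x_n$. By Artin's theorem, the square of an element anticommuting with $i$ commutes with $i$, and likewise for $j$. Polarizing, we find that in any alternative algebra
\begin{equation}\label{eq:polar}
 a,b\text{ anticommute with }i,j
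 \quad\Longrightarrow\quad
 a\circ b\text{ commutes with }i,j.
\end{equation}
For $v\in V'$ define
\[
 s(v)=\frac{k\circ v}{2\kappa},\qquad y(v)=v-s(v)k.
\]
By \eqref{eq:polar} and Lemma~\ref{lem:centralizer}, the element $s(v)$ is nuclear and commutes with $i,j,k$. It follows that $y(v)$ anticommutes with $i,j,k$.

\begin{proposition}\label{prop:decomposition}
The algebra $A$ is the direct product of the ideals $U$ and $D$. The identity of $U$ is the central idempotent
\begin{equation}\label{eq:e}
 e=-\frac{\kappa^2}{4a_3a_4}\,[s(x_3),s(x_4)]^2,
\end{equation}
and $\pi$ maps $U=eA$ isomorphically onto $C(q)$.
\end{proposition}

\begin{proof}
Define $e$ by \eqref{eq:e}. Lemma~\ref{lem:nucleus} gives $e\in U$. In $C(q)$ the element $k$ commutes with $x_3$ and $x_4$, so $[s(x_3),s(x_4)]$ maps to $2\kappa^{-1}x_3x_4$. Hence $\pi(e)=1$, that is, $1-e\in D$. The equation $a=ae+a(1-e)$ now shows that $A=U+D$. Since $UD=DU=0$, it also shows that $U\cap D=0$. Thus $A=U\times D$, the factors have identities $e$ and $1-e$, and $U\simeq A/D=C(q)$.
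\end{proof}

Put $B=\OO_q=D$ and let $R=R_q$ be its center. We keep the same names for elements of $A$ and their images in $B\simeq A/U$. The nucleus of $B$ is commutative, because its commutators lie in $U\cap D=0$.

\begin{proposition}\label{prop:center}
The center $R$ is the centralizer of $i$ and $j$ in $B$. In particular, $s(v)\in R$ for all $v\in V'$.
\end{proposition}

\begin{proof}
Let $c\in B$ commute with $i$ and $j$. It is nuclear by Lemma~\ref{lem:centralizer}, so it commutes with $k$ and with the nuclear elements $s(v)$. For $y=y(v)$, identity \eqref{eq:linearized} gives
\[
 i(jy)=-i(yj)=y(ij)=-ky,\qquad\text{hence}\qquad (i,j,y)=2ky.
\]
By Lemma~\ref{lem:nucleus}, $c$ commutes with $ky$, and therefore with $y=\kappa^{-1}k(ky)$ and with $v=s(v)k+y$. So $c$ commutes with all the generators of $B$ and is central. The reverse inclusion is clear.
\end{proof}

Squaring $v=s(v)k+y(v)$ in $B$, we obtain a central element
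\begin{equation}\label{eq:d}
 d(v):=y(v)^2=q(v)-\kappa\,s(v)^2\in R.
\end{equation}

\begin{lemma}\label{lem:cover}
The elements $d(x_3)$, $d(x_4)$ and $d(x_3+x_4)$ generate the unit ideal of $R$.
\end{lemma}

\begin{proof}
Modulo these elements, $s(x_3)$ and $s(x_4)$ are units by \eqref{eq:d}. Their product is zero, since $d(x_3+x_4)-d(x_3)-d(x_4)=-2\kappa\,s(x_3)s(x_4)$. So the quotient ring is zero.
\end{proof}

\section{Doubling and the octonion factor}\label{sec:octonion}

Let $S$ be a commutative $F$-algebra. Let $H_S$ be the quaternion $S$-algebra with basis $1,i,j,k$, where $i^2=a_1$, $j^2=a_2$ and $ij=-ji=k$, and let $a\mapsto\bar a$ be its conjugation. For $\delta\in S^\times$, the Cayley--Dickson double $O(S,\delta)=H_S\oplus H_S\ell$ has the product
\begin{equation}\label{eq:double}
 (a+b\ell)(a'+b'\ell)=aa'+\delta\,\overline{b'}\,b+(b'a+b\,\overline{a'})\ell.
\end{equation}
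It is an alternative octonion algebra over $S$, with conjugation $a+b\ell\mapsto\bar a-b\ell$ and norm $x\mapsto x\bar x$; see \cite{McCrimmon}. An element $x$ is \emph{pure} if $\bar x=-x$. The pure elements have the basis
\begin{equation}\label{eq:basis}
 i,\ j,\ k,\ \ell,\ i\ell,\ j\ell,\ k\ell,
\end{equation}
whose members anticommute in pairs and have squares in $S^\times$. Together with $1$ they form a basis of $O(S,\delta)$, in which the product of two basis elements is a unit multiple of a basis element.

Applying $x\mapsto\frac12(x+hxh^{-1})$ for $h=i$ and then for $h=j$ extracts the coefficient of $1$ in $x$. So the centralizer of $i,j$ in $O(S,\delta)$ is $S$. If we first multiply $x$ by a basis element, we extract any other coefficient, up to a unit. Hence
\begin{equation}\label{eq:ideals}
 \text{an ideal of $O(S,\delta)$ contains the coefficients of its elements.}
\end{equation}

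\begin{lemma}\label{lem:doubling}
Let $E$ be $H_S$ or $O(S,\delta)$. Consider a homomorphism from $E$ to an alternative $S$-algebra, and denote elements of $E$ and their images alike. If an element $z$ of the target anticommutes with all pure elements of $E$, then for $a,b,c\in E$,
\[
 (az)b=(a\bar b)z,\quad b(az)=(ab)z,\quad (az)(bz)=(\bar ba)z^2,\quad (a,b,c)z=0.
\]
\end{lemma}

\begin{proof}
We have $za=\bar az$ for all $a\in E$. Moreover,
\[
 (az)b=(a\bar b)z,\qquad b(za)=z(\bar ba).
\]
These are trivial for scalar $b$, and follow from \eqref{eq:linearized} for pure $b$. Therefore $b(az)=b(z\bar a)=z(\bar b\bar a)=(ab)z$. The Moufang identity gives
\[
 (az)(bz)=(z\bar a)(bz)=\bigl(z(\bar ab)\bigr)z=(\bar ba)z^2.
\]
By the first two formulas of the lemma, $az$ also anticommutes with all pure elements of $E$. So the second formula holds with $az$ in place of $z$, and
\[
 ((ab)c)z=c(b(az))=(bc)(az)=(a(bc))z.\qedhere
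\]
\end{proof}

\begin{proposition}\label{prop:local}
Let $v\in V'$, $S=R[d(v)^{-1}]$ and $B_S=B\otimes_RS$. There is an isomorphism of $S$-algebras
\[
 O(S,d(v))\longrightarrow B_S,\qquad i\mapsto i,\quad j\mapsto j,\quad \ell\mapsto y(v),
\]
under which every generator $x_r$ corresponds to a pure element.
\end{proposition}

\begin{proof}
Localization is exact, so $S$ is the centralizer of $i,j$ in $B_S$ by Proposition~\ref{prop:center}. Artin's theorem gives a homomorphism $H_S\to B_S$. By Lemma~\ref{lem:doubling} with $z=y(v)$, it extends to a homomorphism on the double \eqref{eq:double}. The extension is injective on $S$, hence injective by \eqref{eq:ideals}. We regard it as an inclusion.

Let $r\ge3$. The element $y(x_r)$ anticommutes with $i,j,k$. By \eqref{eq:polar}, $y(x_r)\circ p\in S$ for each $p\in\{\ell,i\ell,j\ell,k\ell\}$. Summing over these four $p$, put
\[
 z=y(x_r)-\sum_p\frac{y(x_r)\circ p}{2p^2}\,p.
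\]
Then $z$ anticommutes with all seven elements \eqref{eq:basis}. Lemma~\ref{lem:doubling}, now with $E=O(S,d(v))$, gives $0=(i,j,\ell)z=2(k\ell)z$. The square of $k\ell$ is a unit of $S$, so $z=0$. Thus $x_r=s(x_r)k+y(x_r)$ is a pure element of $O(S,d(v))$. Since $x_1,\dots,x_n$ generate $B_S$ over $S$, the inclusion is onto.
\end{proof}

\begin{corollary}\label{cor:octonion}
If $B\ne0$, then $B$ is an octonion algebra over $R$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:cover} and Proposition~\ref{prop:local}, $B$ is locally free of rank eight over $R$. Let $L_b$ be left multiplication by $b$, and put $\bar b=\frac14\tr(L_b)-b$. On each $B_S$ this is the usual conjugation, since $\tr(L_1)=8$ and $\tr(L_p)=0$ for $p$ in \eqref{eq:basis}. Hence $b\mapsto b\bar b$ is an $R$-valued, nonsingular, multiplicative quadratic form, all these properties being local.
\end{proof}

\section{Frames in four-space and the geometry of the center}\label{sec:geometry}

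The algebra $A(q)$, the idempotent \eqref{eq:e} and the center $R$ all commute with extension of the ground field. Vanishing, finite generation, smoothness and dimension can be checked over an algebraic closure. Until the end of the proof of Corollary~\ref{cor:geometry}, we therefore assume that $F$ is algebraically closed. We scale the generators so that all $a_r=-1$. Then $\kappa=-1$ and $d(v)=q(v)+s(v)^2$.

For $m\ge1$, let $\Sigma_m$ be the affine scheme of $m\times4$ matrices $G$ with $GG^{\mathsf T}=I_m$. It is empty for $m\ge5$, by rank. Let $m\le4$. The differential $\dot G\mapsto\dot GG^{\mathsf T}+G\dot G^{\mathsf T}$ sends $\frac12MG$ to $M$ for every symmetric matrix $M$. So $\Sigma_m$ is smooth of pure dimension $4m-m(m+1)/2$. For $m\le3$, an orthonormal $m$-frame extends to an orthonormal basis of determinant one, so $\Sigma_m$ is a single orbit of the irreducible group $\mathrm{SO}_4$. For $m=4$, it is $\mathrm O_4$, whose two components are $\mathrm{SO}_4$-orbits.

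Put
\[
 X=\Spec R,\qquad X_v=\Spec R[d(v)^{-1}],\qquad \Pi=Fx_3+Fx_4,
\]
and let $\Lambda=F[t,\delta^{-1}]$, where $t$ is a variable and $\delta=t^2-1$.

\begin{proposition}\label{prop:chart}
For $v\in\Pi$ with $q(v)=-1$, there is an isomorphism
\[
 X_v\simeq\Spec\Lambda\times\Sigma_{n-3}.
\]
Every irreducible component of $X_v$ has a point at which all the functions $s(w)$, $w\in\Pi$, vanish.
\end{proposition}

\begin{proof}
After a change of basis in $\Pi$, we may assume that $v=x_3$. In $O=O(\Lambda,\delta)$ put
\[
 \xi_1=i,\qquad \xi_2=j,\qquad \xi_3=tk+\ell,\qquad p=\delta k+t\ell.
\]
Since $t^2-\delta=1$, the elements $\xi_1,\xi_2,\xi_3,p,i\ell,j\ell,k\ell$ form a basis of the pure part of $O$. They anticommute in pairs. The first three have square $-1$, and the last four have square $\delta$. Let $P$ be the $\Lambda$-span of the last four. As $F$ is algebraically closed and $\delta$ is a unit, the forms $\langle\delta,\delta,\delta,\delta\rangle$ and $\langle-1,-1,-1,-1\rangle$ are both hyperbolic over $\Lambda$. So $P$ has a basis $f_1,\dots,f_4$ of pairwise anticommuting elements of square $-1$.

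It follows that, for a commutative $\Lambda$-algebra $S$, the pure elements $\xi_4,\dots,\xi_n$ of $O\otimes_\Lambda S$ that complete $\xi_1,\xi_2,\xi_3$ to a solution of \eqref{eq:clifford} are exactly
\begin{equation}\label{eq:frame}
 \xi_r=\sum_{\alpha=1}^4g_{r\alpha}f_\alpha\quad(4\le r\le n),
 \qquad (g_{r\alpha})\in\Sigma_{n-3}(S).
\end{equation}
Put $T=\Lambda\otimes_FF[\Sigma_{n-3}]$ and $O_T=O\otimes_\Lambda T$. From here on, \eqref{eq:frame} denotes the universal solution in $O_T$, and $S=R[d(x_3)^{-1}]$. We show that $S\simeq T$.

The universal property of $A$ gives a homomorphism $\varphi:A\to O_T$ with $x_r\mapsto\xi_r$. It sends $s(x_3)$ and $s(x_4)$ into the centralizer $T$ of $i,j$. So it kills $e$ and factors through $B$, and it sends $R$ into $T$ for the same reason. It maps $s(x_3)$, $y(x_3)$, $d(x_3)$ to $t$, $\ell$, $\delta$. Hence it extends to $\varphi:B_S\to O_T$, with $\varphi(S)\subseteq T$.

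In the other direction, make $S$ a $\Lambda$-algebra by $t\mapsto s(x_3)$, so that $\delta\mapsto d(x_3)$. Proposition~\ref{prop:local} identifies $B_S$ with $O\otimes_\Lambda S$. Under this identification $x_r=\xi_r$ for $r\le3$, and $x_4,\dots,x_n$ are pure. Their coordinates as in \eqref{eq:frame} define a $\Lambda$-algebra homomorphism $T\to S$. It induces $\psi:O_T\to B_S$ with $\psi(\xi_r)=x_r$ for all $r$.

The composite $\psi\varphi$ fixes every $x_r$. It therefore fixes the image of $B$ and $d(x_3)^{-1}$, and is the identity. The composite $\varphi\psi$ fixes $t,i,j,\ell$, hence all of $O$. It also preserves $T$ and fixes every $\xi_r$, so it fixes the coordinates $g_{r\alpha}$, and is the identity. Thus $\varphi$ restricts to an isomorphism $S\simeq T$.

For the last assertion, specialize to $t=0$. Then $s(x_3)=0$, and $i\ell$ is a vector of square $-1$ in the fiber of $P$. The group $\mathrm{SO}_4$ is transitive on such vectors, so each component of $\Sigma_{n-3}$ contains a frame with $\xi_4=i\ell$. At the corresponding point, $s(x_4)=-\frac12\,k\circ(i\ell)=0$.
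\end{proof}

\begin{corollary}\label{cor:geometry}
If $n\ge8$, then $R=0$. If $4\le n\le7$, then $X$ is nonempty, of finite type, and smooth of pure dimension $7n-n(n+1)/2-14$. It is irreducible for $n\le6$ and has two connected components for $n=7$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:cover}, $X$ is covered by the three open sets $X_v$ with $v=x_3$, $x_4$ and $(x_3+x_4)/\sqrt2$. Proposition~\ref{prop:chart} applies to each of them. For $n\ge8$ they are empty. For $n\le7$ they are nonempty, of finite type, and smooth of pure dimension
\[
 1+4(n-3)-\frac{(n-3)(n-2)}2=7n-\frac{n(n+1)}2-14.
\]
So $X$ has the same properties, and its connected components are irreducible.

Each component of $X$ meets one of the three open sets, and so contains a component of that set. By Proposition~\ref{prop:chart}, it has a point where $s(x_3)=0$. There $d(x_3)=-1$, so this point lies in $X_{x_3}$. Thus $X_{x_3}$ is dense in $X$, and $X$ has as many components as $X_{x_3}$, that is, as many as $\Sigma_{n-3}$.
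\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ again be any field of characteristic different from two. Part~(1) is Proposition~\ref{prop:decomposition}. Parts~(2) and~(3) follow from Corollaries~\ref{cor:octonion} and~\ref{cor:geometry}, since $R$ contains the identity of $B$.

For~(4), note that $R$ is smooth or zero, hence reduced. Let $I$ be a nilpotent ideal of $B$, and let $S=R[d(v)^{-1}]$. By Proposition~\ref{prop:local} and \eqref{eq:ideals}, the elements of $I\otimes_RS$ have nilpotent coefficients in the reduced ring $S$. So $I\otimes_RS=0$, and Lemma~\ref{lem:cover} gives $I=0$. Since $C(q)$ is semisimple, $A=C(q)\times B$ is semiprime. A nilpotent central element generates a nilpotent ideal, so the center of $A$ is reduced.
\end{proof}

\section{Relation to earlier arguments}\label{sec:comparison}

The statement of Lemma~\ref{lem:centralizer} is not new. L\'opez Sol\'is and Shestakov prove in \cite[Section~3]{LS} that the centralizer of a quaternion subalgebra is nuclear and that its commutators annihilate the Cayley part. They start from the classification of alternative bimodules over a quaternion algebra. The direct computation given here follows the method used by Bruck and Kleinfeld \cite{BK,Kleinfeld} to produce nuclear elements. Lemma~\ref{lem:nucleus} is classical; see Slater \cite{Slater} and \cite[Chapter~8]{ZSSS}.

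Lemma~\ref{lem:doubling} is the usual computation in the proof of Hurwitz's theorem \cite{Jacobson}. Its use for surjectivity in Proposition~\ref{prop:local} is in the spirit of Kaplansky's factorization theorem for alternative algebras containing an octonion algebra \cite{Kaplansky}. Up to normalization, the elements $s(v)$, $y(v)$ and $d(v)$ appear in the ternary case \cite[Sections~3--4]{CV}. The algebra $O(\Lambda,\delta)$ of Proposition~\ref{prop:chart} is a localization of the ternary algebra computed there.

From \cite{Chapman} we have taken the formula \eqref{eq:e}, the argument of Lemma~\ref{lem:cover} (see Proposition~3.2 there), and the idea of reading the geometry of the center from orthogonal frames. The frames in that paper lie in dimension five or seven, and $X$ is their quotient by $\mathrm{SL}_2$ or $G_2$.

Two points account for the shorter proof. The first is that $\pi(e)=1$ already forces $A=U\times D$, so neither idempotence nor centrality has to be computed. The second is that inverting $d(v)$ provides a distinguished basis of the octonion factor. The frames that remain lie in dimension four and describe $X_v$ itself, with no quotient to be taken.

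\begin{thebibliography}{99}

\bibitem{BK} R.~H. Bruck and E. Kleinfeld, \emph{The structure of alternative division rings}, Proc. Amer. Math. Soc. \textbf{2} (1951), 878--890.

\bibitem{Chapman} A. Chapman, \emph{Alternative Clifford algebras: central decomposition and octonion quotients}, arXiv:2611.39954 (2026).

\bibitem{CV} A. Chapman and U. Vishne, \emph{The alternative Clifford algebra of a ternary quadratic form}, Comm. Algebra \textbf{47} (2019), 3987--3994; arXiv:1804.04379.

\bibitem{Jacobson} N. Jacobson, \emph{Composition algebras and their automorphisms}, Rend. Circ. Mat. Palermo (2) \textbf{7} (1958), 55--80.

\bibitem{Kaplansky} I. Kaplansky, \emph{Semi-simple alternative rings}, Portugal. Math. \textbf{10} (1951), 37--50.

\bibitem{Kleinfeld} E. Kleinfeld, \emph{Simple alternative rings}, Ann. of Math. (2) \textbf{58} (1953), 544--547.

\bibitem{Lam} T.~Y. Lam, \emph{Introduction to Quadratic Forms over Fields}, Grad. Stud. Math. 67, Amer. Math. Soc., 2005.

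\bibitem{LS} V.~H. L\'opez Sol\'is and I.~P. Shestakov, \emph{On a problem by Nathan Jacobson}, Rev. Mat. Iberoam. \textbf{38} (2022), 1219--1238; arXiv:2007.09313.

\bibitem{McCrimmon} K. McCrimmon, \emph{Nonassociative algebras with scalar involution}, Pacific J. Math. \textbf{116} (1985), 85--109.

\bibitem{Slater} M. Slater, \emph{Nucleus and center in alternative rings}, J. Algebra \textbf{7} (1967), 372--388.

\bibitem{Vishne} U. Vishne, report on joint work with Chapman and Rosenbaum, in \emph{Quadratic Forms and Related Structures over Fields}, Oberwolfach Report 21/2018, 1272--1273 (cited after \cite{Chapman}).

\bibitem{ZSSS} K.~A. Zhevlakov, A.~M. Slin'ko, I.~P. Shestakov and A.~I. Shirshov, \emph{Rings That Are Nearly Associative}, Academic Press, 1982.

\end{thebibliography}

\end{document}
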